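\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\MF}{MF}

\title[Linear syzygies and categorical Torelli theorems]{Linear syzygies and categorical Torelli theorems for weighted hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a smooth hypersurface of degree $d\le n$ in $\PP^n$ is determined by its Kuznetsov component whenever $d$ does not divide $n+1$. The theorem is due to Lin, Rennemo and Zhang, and for arbitrary smooth quartics in $\PP^{4k+1}$ to Lin and Zhang. Their proofs use reconstruction results of Donagi, Cox--Green and Voisin, or a deformation argument starting from general quartics. We replace all of these by one computation in an exterior algebra, valid for every smooth hypersurface. The same computation proves the categorical Torelli theorem for the Veronese double cone and for two series of weighted hypersurfaces.
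\end{abstract}

\maketitle

\section{Introduction}

A smooth Fano variety can be recovered from its bounded derived category \cite{BO}. The \emph{categorical Torelli problem} asks whether this remains true if one discards an exceptional collection and keeps only its orthogonal, the Kuznetsov component. We refer to \cite{PS} for a survey, and we work over $\CC$.

Let $X\subset\PP(a_0,\dots,a_n)$ be a smooth hypersurface of degree $d$, with equation $\omega$ and Jacobian ring $\Jac(\omega)$. Throughout the paper,
\[
w=a_0+\dots+a_n,\qquad t=\gcd(d,w),
\]
and $A^{(t)}=\bigoplus_{i\ge0}A_{it}$ for a graded ring $A$. When $d<w$, the Kuznetsov component is
\[
\Ku(X)=\langle\cO_X,\cO_X(1),\dots,\cO_X(w-d-1)\rangle^\perp\subset D^b(X).
\]
Lin, Rennemo and Zhang \cite{LRZ} reconstruct $X$ in two steps:
\[
\Ku(X)\ \overset{(1)}{\longmapsto}\ \Jac(\omega)^{(t)}\ \overset{(2)}{\longmapsto}\ X.
\]
Step (1) follows quickly from known computations with matrix factorizations. The difficulty is in step (2): for $t>1$ the subring does not contain the linear forms, and they have to be found again. This has so far been done by different methods in different cases. We give a single elementary argument.

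\subsection{Smooth hypersurfaces in projective space}

\begin{thm}\label{thm:main}
Let $X,X'\subset\PP^n$ be smooth hypersurfaces of degree $d\le n$, where $d$ does not divide $n+1$. If there is an equivalence $\Ku(X)\simeq\Ku(X')$ of Fourier--Mukai type, then $X\cong X'$.
\end{thm}

This contains both parts of \cite[Theorem 1.3]{LRZ}. There, step (2) is taken from Donagi \cite{Don} if $2t<d$, and from Cox and Green \cite{CG} if $2t=d>4$. The remaining case is that of quartics in $\PP^{4k+1}$. For these, \cite{LRZ} uses work of Voisin \cite{Voi} and assumes that the quartics are generic and $k\ge150$.

Lin and Zhang recently removed both assumptions \cite[Theorem 1.1]{LZ26}. They carry out step (2) for a general quartic, by a dimension estimate for $k\ge3$ and separate calculations for $k=1,2$. They then reach all smooth quartics by deforming Fourier--Mukai kernels. Thus the statement of Theorem~\ref{thm:main} is known, and our contribution is the proof, which uses none of these results.

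\subsection{Veronese double cones and other weighted hypersurfaces}
The argument works whenever $d\ge3$ and the following conditions hold.
\begin{enumerate}
\item[(H1)] $d$ does not divide $w$; equivalently, $t\le d/2$.
\item[(H2)] All weights are at most $d/2$, and at least three are equal to $1$.
\item[(H3)] Every weight other than $1$ and $d/2$ is divisible by $t$.
\end{enumerate}
We regard weighted projective spaces as stacks, so $X$ is smooth when the origin is the only critical point of $\omega$. Write $\MF(\omega)$ for the dg category of graded matrix factorizations of $\omega$.

\begin{thm}\label{thm:weighted}
Assume $d\ge3$ and \textup{(H1)--(H3)}. Let $X,X'\subset\PP(a_0,\dots,a_n)$ be smooth hypersurfaces of degree $d$, with equations $\omega,\omega'$. If $\MF(\omega)$ and $\MF(\omega')$ are quasi-equivalent, then $\omega$ and $\omega'$ differ by a graded automorphism of the polynomial ring. In particular, if $d<w$ and there is an equivalence $\Ku(X)\simeq\Ku(X')$ of Fourier--Mukai type, then $X\cong X'$.
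\end{thm}

\begin{cor}\label{cor:examples}
The conclusions of Theorem~\ref{thm:weighted} hold for:
\begin{enumerate}
\item Veronese double cones, that is, smooth sextics in $\PP(1,1,1,2,3)$;
\item smooth hypersurfaces of degree $2kb$ in $\PP(1^{r+1},2b,kb)$, where $r\ge2$, $k\ge3$ and $t$ divides $2b$;
\item smooth hypersurfaces of degree $ks$ in $\PP(1^{r+1},s)$, where $r,s,k\ge2$ and $t$ divides $s$.
\end{enumerate}
\end{cor}

Part (1) is \cite[Theorem 1.4]{LRZ}. Parts (2) and (3) are \cite[Theorem 1.9]{LRZ} without the additional inequalities required there.

\subsection{The idea of the proof}
Consider a hypersurface in $\PP^{N-1}$ with $t\ge2$. An isomorphism between two rings $\Jac(\omega)^{(t)}$ acts on the forms of degree $t$ by a linear automorphism. This automorphism comes from a change of coordinates if it preserves the quadratic relations among monomials. When $d=2t$, we only know that it preserves them modulo the Jacobian ideal.

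We collect the errors into a $3$-form $\theta$, which is annihilated by a $1$-form $v$ with at least $2N-1$ linearly independent coefficients. Writing $\theta$ as a combination of the partial derivatives gives $3$-forms with \emph{linear} coefficients, and these are again annihilated by $v$. There are only $N$ independent linear forms, which turns out to be too few. Hence $\theta=0$.

\subsection{Related work}
Huybrechts and Rennemo \cite{HR}, and then Pirozhkov \cite{Pir}, used the Jacobian ring to recover a hypersurface from its Kuznetsov component together with the rotation functor. Lin and Zhang \cite{LZ} used the Serre functor instead, and proved Theorem~\ref{thm:main} for $t=1$. Lin \cite{Lin} treats $t=1$ for arbitrary weights. Our step (1) is the argument of \cite{LZ,LRZ}, which we reprove.

Step (2) borrows two ideas from the theory of syzygies. Lemma~\ref{lem:green} is a form of Green's vanishing theorem \cite[Theorem 3.a.1]{Gre}, with the usual proof by general points. The identity $v\wedge\mu=0$ in Proposition~\ref{prop:linear} underlies the syzygies of Green and Lazarsfeld \cite[Appendix]{Gre}; for its Pfaffian form see \cite{vB,SS}. Lemma~\ref{lem:MY} is the graded Mather--Yau theorem \cite{MY,Don,DT}. We prove all three statements here.

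To our knowledge, their use in Theorem~\ref{thm:lift} is new. So is the consequence that every smooth quartic in $\PP^{4k+1}$, and not only a general one, is determined by the even part of its Jacobian ring. We prove nothing about the case $d\mid w$, where categorical Torelli can fail \cite{Per}.

\subsection{Organization of the paper}
Section~\ref{sec:MF} fixes notation and recalls the results on matrix factorizations that we quote. Section~\ref{sec:HS} carries out step (1). Section~\ref{sec:lift} contains the new argument and is independent of the other sections. The theorems above are deduced in Section~\ref{sec:torelli}.

\section{Graded matrix factorizations}\label{sec:MF}

Let $P=\CC[z_0,\dots,z_n]$ with $\deg z_j=a_j$, and let $\omega\in P_d$ have the origin as its only critical point. The dg category $\MF(\omega)$ is smooth and proper. It carries grading shifts $\{i\}$, and $\{d\}\cong[2]$. Functors between dg categories are understood as quasi-functors, and morphisms between them are taken in the derived category of bimodules \cite{Toe}. An equivalence of Kuznetsov components of Fourier--Mukai type is induced by a kernel, so it gives a quasi-equivalence of their dg enhancements.

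\begin{thm}\label{thm:known}\leavevmode
\begin{enumerate}
\item \textup{(\cite{Orl}, \cite[Theorem 6.13]{BFK})} If $d<w$, then $\MF(\omega)$ is quasi-equivalent to the natural dg enhancement of $\Ku(X)$.
\item \textup{(\cite[Theorem 1.2]{FK})} The Serre functor of $\MF(\omega)$ is $\mathsf S\cong\{-w\}[n+1]$.
\end{enumerate}
\end{thm}

Multiplication by a polynomial $h\in P_i$ is a morphism of functors $\Id\to\{i\}$. For a $d$-th root of unity $\zeta$, put
\[
M_\zeta=\{j\mid\zeta^{a_j}\ne1\},\qquad
\delta_\zeta=\sum_{j\in M_\zeta}\Big(\frac d2-a_j\Big),
\]
and let $\omega_\zeta$ be the restriction of $\omega$ to the subspace where $z_j=0$ for all $j\in M_\zeta$.

\begin{thm}[{\cite[Theorems 1.2 and 5.39]{BFK}}]\label{thm:BFK}
There is an isomorphism
\[
\Hom(\Id,\{i\})\cong\bigoplus_{\zeta^d=1,\ |M_\zeta|\text{ even}}\Jac(\omega_\zeta)_{i-\delta_\zeta}.
\]
It sends multiplication by $h\in P_i$ to the class of $h$ in the summand $\Jac(\omega)_i$ indexed by $\zeta=1$.
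\end{thm}

The last sentence can be read off from the construction of the isomorphism, which we recall. Kernels of endofunctors are factorizations of $\omega(z')-\omega(z)$, equivariant for $\{(\lambda,\lambda')\in(\CC^*)^2\mid\lambda^d=\lambda'^d\}$. Let $\cO_\zeta$ be the structure sheaf of the graph of $\zeta$ acting on $\mathbb A^{n+1}$. The kernel of $\Id$ is induced from $\cO_1$ along the diagonal subgroup $\CC^*$, and its restriction to that subgroup is $\bigoplus_\zeta\cO_\zeta$. Adjunction gives
\[
\Hom(\Id,\{i\})\cong\bigoplus_\zeta\Hom(\cO_\zeta,\cO_1(i)),
\]
and multiplication by $h$ becomes $h\colon\cO_1\to\cO_1(i)$. Now write $\omega(z')-\omega(z)=\sum_j(z_j'-z_j)D_j$, and replace the source $\cO_1$ by the corresponding Koszul factorization. On the diagonal, $z'_j-z_j=0$ and $D_j=\partial\omega/\partial z_j$. So the complex of morphisms is the Koszul complex of the partial derivatives of $\omega$, and $h$ is sent to its class in $\Jac(\omega)$.

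\section{The Hochschild--Serre algebra}\label{sec:HS}

In this section $d\ge3$ and (H1)--(H3) hold. Rename the variables as follows: $x_1,\dots,x_N$ are those of weight $1$, $u_1,\dots,u_k$ are those of weight $d/2$, and $y_1,\dots,y_m$ are the others. Put
\[
R=\CC[x_1,\dots,x_N,y_1,\dots,y_m].
\]
By (H3), the ring $R^{(t)}$ is generated by the $y_j$ and the monomials of degree $t$ in the $x_i$. For Theorem~\ref{thm:main} there are no $u_j$ or $y_j$, and the next lemma holds with $f=\omega$.

\begin{lem}\label{lem:form}
After a graded automorphism of $P$, we have $\omega=u_1^2+\dots+u_k^2+f$ with $f\in R_d$. Then $\Jac(\omega)=R/I$, where $I$ is the Jacobian ideal of $f$. The partial derivatives of $f$ form a regular sequence and have degrees greater than $d/2$.
\end{lem}

\begin{proof}
Write $\omega=Q(u)+\sum_j u_jL_j+f_0$, where $Q$ is a quadratic form, $L_j\in R_{d/2}$ and $f_0\in R_d$. The variables of $R$ have weights less than $d/2$, so $f_0$ and the $L_j$ have no linear terms. A nonzero vector in the kernel of $Q$ would therefore give a nonzero critical point of $\omega$. So $Q$ is nondegenerate, and we can complete the squares. The partial derivatives of $f$ vanish simultaneously only at the origin, so they form a regular sequence. Their degrees are $d-1$ and $d-\deg y_j$.
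\end{proof}

For an autoequivalence $T$ of a dg category, let
\[
H(T)=\bigoplus_{i\ge0}\Hom(\Id,T^i),
\]
where the product of $a\colon\Id\to T^i$ and $b\colon\Id\to T^j$ is $(aT^j)\circ b$. Up to isomorphism, this graded algebra depends only on the isomorphism class of $T$. When $T$ is a shift of a power of the Serre functor, $H(T)$ is formed from graded pieces of the Hochschild--Serre algebra of \cite{LZ,BFuK}.

\begin{prop}\label{prop:step1}
A quasi-equivalence $\MF(\omega)\simeq\MF(\omega')$ induces an isomorphism of graded algebras $\Jac(\omega)^{(t)}\cong\Jac(\omega')^{(t)}$.
\end{prop}

\begin{proof}
Choose integers $\alpha,\beta$ with $t=-\alpha w+\beta d$. By Theorem~\ref{thm:known}(2), both categories satisfy
\[
\{t\}\cong\mathsf S^\alpha[2\beta-\alpha(n+1)].
\]
A quasi-equivalence commutes with shifts and with Serre functors, the latter being given by the dual of the diagonal bimodule. It therefore identifies the two algebras $H(\{t\})$, in which we give $\Hom(\Id,\{it\})$ degree $it$.

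By Theorem~\ref{thm:BFK}, multiplication by polynomials embeds $\Jac(\omega)^{(t)}$ in $H(\{t\})$ as a subalgebra. For $\zeta\ne1$, the set $M_\zeta$ contains the indices of all variables of weight $1$, so (H2) gives
\[
\delta_\zeta\ge N\Big(\frac d2-1\Big)>\frac d2.
\]
The second inequality follows from $N\ge3$ if $d\ge4$. If $d=3$, then $N=w\ge4$ by (H1) and (H2), and it holds again. So the embedding is bijective in degrees at most $d/2$.

By Lemma~\ref{lem:form}, $\Jac(\omega)^{(t)}$ is a quotient of $R^{(t)}$, which is generated in degrees at most $d/2$. Hence $\Jac(\omega)^{(t)}$ is exactly the subalgebra of $H(\{t\})$ generated in those degrees. The same holds for $\omega'$.
\end{proof}

\section{Passing from degrees divisible by \texorpdfstring{$t$}{t} to all degrees}\label{sec:lift}

In this section $t$ is any positive integer, and $R=\CC[x_1,\dots,x_N,y_1,\dots,y_m]$. We assume that $N\ge3$, that $\deg x_i=1$, and that each $\deg y_j$ is greater than $1$ and divisible by $t$.

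\begin{thm}\label{thm:lift}
Let $I,I'\subset R$ be ideals generated by regular sequences of forms. Assume that both ideals are zero
\begin{enumerate}
\item[(a)] in degree $t$ and in the degrees of the $y_j$;
\item[(b)] in all degrees less than $2t-1$, and also in degree $3$ if $(N,t)=(3,2)$.
\end{enumerate}
Then every isomorphism of graded algebras $\phi\colon(R/I)^{(t)}\to(R/I')^{(t)}$ is induced by a graded automorphism of $R$.
\end{thm}

\subsection{Two vanishing lemmas}
Let $E$ be a finite-dimensional vector space, and let $v\in R\otimes E$. We assume that the coefficients of $v$ in a basis of $E$ are linearly independent over $\CC$. Products are taken in $R\otimes\bigwedge E$, where $v\wedge v=0$.

\begin{lem}\label{lem:green}
Let $\theta\in R\otimes\bigwedge^jE$ satisfy $v\wedge\theta=0$. If the coefficients of $\theta$ span a vector space of dimension $s\le\dim E-j$, then $\theta=0$.
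\end{lem}

\begin{proof}
View $v$ and $\theta$ as polynomial maps on $\CC^{N+m}$. The values of $v$ span $E$, and the values of $\theta$ span a space of dimension $s$. For general points $\xi_1,\dots,\xi_s$, every value $\theta(\xi)$ is a linear combination of the $\theta(\xi_i)$. Since $v(\xi_i)\wedge\theta(\xi_i)=0$, we get
\[
v(\xi_1)\wedge\dots\wedge v(\xi_s)\wedge\theta(\xi)=0.
\]
By continuity this holds for all $\xi_1,\dots,\xi_s$. So $\theta(\xi)$ is annihilated by all of $\bigwedge^sE$. As $s+j\le\dim E$, it is zero.
\end{proof}

\begin{lem}\label{lem:key}
Let $t\ge2$, and suppose that $v\in R_t\otimes E$. Let $I$ be generated by a regular sequence of forms $F_1,\dots,F_c$ of degrees at least $2t-1$. Assume that $\dim E\ge N+3$, or that $\dim E\ge5$ and $I_{2t-1}=0$. If $\theta\in I_{2t}\otimes\bigwedge^3E$ satisfies $v\wedge\theta=0$, then $\theta=0$.
\end{lem}

\begin{proof}
The relations among a regular sequence are generated by the Koszul relations. In particular,
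\begin{equation}\label{eq:koszul}
\sum_kF_kG_k=0\quad\Longrightarrow\quad G_k\in I\ \text{ for all }k.
\end{equation}
Write $\theta=\sum_kF_k\theta_k$, where each $\theta_k$ has homogeneous coefficients of degree $0$ or $1$. Then $\sum_kF_k\,(v\wedge\theta_k)=0$, so the coefficients of $v\wedge\theta_k$ lie in $I$ by \eqref{eq:koszul}. Their degree is at most $t+1\le2t-1$. Therefore
\[
v\wedge\theta_k=\sum_lF_l\,\gamma_{kl}\qquad\text{with constant }\gamma_{kl}\in\textstyle\bigwedge^4E.
\]
Multiplying by $v$ gives $\sum_lF_l\,(v\wedge\gamma_{kl})=0$. By \eqref{eq:koszul} again, the coefficients of $v\wedge\gamma_{kl}$ lie in $I_t=0$. Since $\dim E\ge5$, Lemma~\ref{lem:green} with $j=4$ and $s\le1$ gives $\gamma_{kl}=0$.

Thus $v\wedge\theta_k=0$. The coefficients of $\theta_k$ span a space of dimension at most $N$, and of dimension at most $1$ if $I_{2t-1}=0$. In either case Lemma~\ref{lem:green} with $j=3$ gives $\theta_k=0$.
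\end{proof}

\begin{rem}
For $t\ge3$ the $\gamma_{kl}$ vanish for degree reasons. The second multiplication by $v$ is the only extra work needed for quartics.
\end{rem}

\subsection{Recovering the linear forms}
Let $\phi$ be as in Theorem~\ref{thm:lift}. By (a), its component of degree $t$ is a linear automorphism of $R_t$, which we also call $\phi$.

\begin{prop}\label{prop:linear}
There is a basis $\ell_1,\dots,\ell_N$ of $R_1$ such that
\[
\phi(x_{i_1}\cdots x_{i_t})=\ell_{i_1}\cdots\ell_{i_t}\qquad\text{for all }i_1,\dots,i_t.
\]
\end{prop}

\begin{proof}
This is clear for $t=1$, so let $t\ge2$. Put $q=x_2^{t-1}$. Let $E$ have a basis consisting of $e_1,\dots,e_N$ and one vector $e_p$ for each monomial $p\ne q$ of degree $t-1$ in the $x_i$. Then
\[
\dim E=N+\binom{N+t-2}{t-1}-1.
\]
This is at least $N+3$, except when $(N,t)=(3,2)$, where it equals $5$. Set
\[
A=\sum_ix_ie_i,\qquad B=\sum_{p\ne q}p\,e_p,\qquad v=qA+x_1B,\qquad\mu=A\wedge B.
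\]
Both $v$ and $\mu$ have coefficients in $R_t$, and $v\wedge\mu=0$. The coefficients $x_iq$ and $x_1p$ of $v$ are distinct monomials, because $x_1\nmid q$ and $p\ne q$.

Apply $\phi$ to all coefficients, and put $\theta=\phi(v)\wedge\phi(\mu)$. As $\phi$ is a ring homomorphism and $v\wedge\mu=0$, the coefficients of $\theta$ lie in $I'_{2t}$. Moreover $\phi(v)\wedge\theta=0$, and the coefficients of $\phi(v)$ are linearly independent. By (b), Lemma~\ref{lem:key} applies to $I'$ and $\phi(v)$, so $\theta=0$. The coefficient of $e_1\wedge e_i\wedge e_p$ in $\theta$ now gives the identity
\begin{equation}\label{eq:minor}
\phi(x_1q)\,\phi(x_ip)=\phi(x_iq)\,\phi(x_1p)\qquad\text{in }R.
\end{equation}
It also holds, trivially, for $i=1$ and for $p=q$.

Divide the forms $\phi(x_iq)$ by their greatest common divisor, and call the quotients $\ell_i$. They are linearly independent and of the same degree $e$, so $e\ge1$. By \eqref{eq:minor}, $\phi(x_ip)=(\ell_i/\ell_1)\,\phi(x_1p)$ for every monomial $p$ of degree $t-1$. Replacing the variables by $x_1$ one at a time, we find
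\[
\phi(x_{i_1}\cdots x_{i_t})=\lambda\,\ell_{i_1}\cdots\ell_{i_t},\qquad\text{where }\lambda=\phi(x_1^t)/\ell_1^t.
\]
The denominator of $\lambda$, in lowest terms, divides every $\ell_i^t$. Hence $\lambda$ is a polynomial. Comparing degrees gives $t=\deg\lambda+et$, so $e=1$ and $\lambda\in\CC^*$. It remains to multiply all the $\ell_i$ by a $t$-th root of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Define a graded endomorphism $g$ of $R$ by $g(x_i)=\ell_i$ and $g(y_j)=\phi(y_j)$; the latter makes sense by (a). Then $g$ induces $\phi$ on the generators of $R^{(t)}$, hence on all of $R^{(t)}$. It is bijective on $R_1$. It is also bijective in the degree of each $y_j$, where it coincides with $\phi$. So $g$ is surjective, and therefore bijective in every degree.
\end{proof}

\section{Categorical Torelli theorems}\label{sec:torelli}

We return to the notation and assumptions of Section~\ref{sec:HS}.

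\subsection{Projective equivalence}

\begin{lem}\label{lem:MY}
If the Jacobian ideals of $f,f'\in R_d$ agree in degree $d$, then $f$ and $f'$ differ by a graded automorphism of $R$.
\end{lem}

\begin{proof}
Let $G$ be the linear algebraic group of graded automorphisms of $R$. Its Lie algebra $\mathfrak g$ consists of the derivations of degree $0$. The hypothesis says that $\mathfrak gf=\mathfrak gf'$. Call this space $U$; by Euler's formula it contains $f$ and $f'$.

For $h=(1-s)f+sf'$ we have $\mathfrak gh\subseteq U$. Equality holds for $s=0,1$, hence for all but finitely many $s\in\CC$. So there is a smooth path $(f_\tau)_{0\le\tau\le1}$ in $U$ from $f$ to $f'$ with $\mathfrak gf_\tau=U$ throughout. Choose $\eta_\tau\in\mathfrak g$, depending smoothly on $\tau$, with $\eta_\tau f_\tau=-\dot f_\tau$. Solve $\dot g_\tau=g_\tau\eta_\tau$ in $G$ with $g_0=1$. Then $g_\tau f_\tau$ has derivative zero, so $g_1f'=f$.
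\end{proof}

The next theorem is step (2). It answers \cite[Question 1.10]{LRZ} under our hypotheses.

\begin{thm}\label{thm:step2}
If $\Jac(\omega)^{(t)}\cong\Jac(\omega')^{(t)}$ as graded algebras, then $\omega$ and $\omega'$ differ by a graded automorphism of $P$.
\end{thm}

\begin{proof}
Put $\omega$ and $\omega'$ in the form of Lemma~\ref{lem:form}, with polynomials $f,f'\in R_d$ and Jacobian ideals $I,I'$. We check the hypotheses of Theorem~\ref{thm:lift}.

The generators of $I$ and $I'$ have degrees greater than $d/2$, which gives (a). These degrees are $d-1\ge2t-1$ and the numbers $d-\deg y_j$. The latter are multiples of $t$ greater than $t$, so they are at least $2t$. Finally, suppose that $(N,t)=(3,2)$. Then $d\ne4$, since otherwise all weights would be $1$ or $2$ and $w$ would be odd. So $d\ge6$ and $I_3=I'_3=0$. This gives (b).

Theorem~\ref{thm:lift} provides a graded automorphism $g$ of $R$ inducing the given isomorphism. Since $t$ divides $d$, we have $g(I_d)=I'_d$. By the chain rule, $g(I)$ is the Jacobian ideal of $g(f)$. So Lemma~\ref{lem:MY} applies to $g(f)$ and $f'$. The resulting automorphism of $R$ extends to $P$ by fixing the $u_j$.
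\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
The first assertion follows from Proposition~\ref{prop:step1} and Theorem~\ref{thm:step2}. The second follows from the first and Theorem~\ref{thm:known}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $d\ne1$, and all smooth quadrics in $\PP^n$ are isomorphic. For $d\ge3$, the weights $(1,\dots,1)$ satisfy (H1)--(H3), so Theorem~\ref{thm:weighted} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Condition (H2) is clear in each case. In (1) we have $d=6$, $w=8$ and $t=2$, and the weights other than $1$ are $t$ and $d/2$. In (2), $t$ divides $2b<d$, and the last weight is $d/2$. In (3), $t$ divides $s<d$. So (H1) and (H3) hold as well.
\end{proof}

\end{document}
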